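\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\hx}{\hat{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\algo}[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1}}\end{center}}

\title{Approximating Covering/Packing Integer Programs\\ by Reduction to Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the program $\min\{c^Tx : x\in\Z_+^n,\ Ax\ge a,\ Bx\le b,\ x\le d\}$ with
non-negative data and $m$ covering constraints. Kolliopoulos and Young showed how to
find, in polynomial time, an integer vector of cost $O(\ln(m)/\eps^2)$ times the optimum
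with $Ax\ge a$, $x\le d$ and $Bx\le(1+\eps)b+\beta$, where $\beta$ lists the row sums of
$B$. We give a short proof of this theorem, with $1/\eps$ in place of $1/\eps^2$, that
uses no probability. Each row is sorted by coefficient and cut into pieces of nearly equal
fractional weight, and the greedy set cover algorithm picks a variable from every piece.

For programs without packing constraints we also give a greedy $O(\ln m)$-approximation
algorithm that solves no linear program.
\end{abstract}

\section{Introduction}

A \emph{covering/packing integer program} consists of non-negative rational matrices
$A,B$ and vectors $a,b,c,d$, where $A$ is $m\times n$. Its value is
\[
\opt=\min\{c^Tx : x\in\Z_+^n,\ Ax\ge a,\ Bx\le b,\ x\le d\}.
\]
We assume throughout that the program is feasible. Following Kolliopoulos and
Young~\cite{KY}, we speak of \emph{covering} constraints $Ax\ge a$, \emph{packing}
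constraints $Bx\le b$ and \emph{multiplicity} constraints $x\le d$. A program with no
packing constraints is a \emph{CIP}. We write $\beta_i=\sum_jB_{ij}$.

Two parameters enter the bounds. The \emph{width} is the largest $W$ such that
$A_{ij}\le a_i/W$ for all $i,j$. The \emph{dilation} $\alpha\le m$ is the largest number of
non-zero entries in a column of $A$. Our proofs use only that $W>0$ is a lower bound on
the width and that $\alpha\ge1$ is an upper bound on the dilation.

Set cover is the CIP in which $A$ is a 0/1 matrix and every $a_i$ is 1. The greedy
algorithm approximates it within $1+\ln\alpha$~\cite{Chvatal}, and a ratio of $o(\ln m)$
would imply P${}={}$NP~\cite{RS}. For general coefficients, the ratio of the natural
greedy algorithm depends on the size of the entries of $A$~\cite{Dobson}. Kolliopoulos
and Young removed this dependence. Their paper has two main results, each for any
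$\eps\in(0,1]$.
\begin{itemize}
\item A fractional solution $\x$ can be rounded to an integer vector
$\hx\le\lceil(1+\eps)\x\rceil$ that meets the covering constraints, at a loss of
$O(1+\ln(1+\alpha)/(W\eps^2))$ in cost.
\item One can find an integer vector $\hx$ of cost $O(\ln(1+\alpha)/\eps^2)\,\opt$ with
$A\hx\ge a$, $\hx\le d$ and $B\hx\le(1+\eps)b+\beta$. (One display in~\cite{KY} has a
stray $W$ in this bound; see Section~\ref{sec:width}.)
\end{itemize}
We prove both, with $\eps$ in place of $\eps^2$, as Theorems~\ref{thm:first}
and~\ref{thm:second}. The only outside results used are the greedy bound for set cover,
whose proof is in the appendix, and the ellipsoid method.

\medskip

The earlier proofs all round at random (Fig.~\ref{fig:results}). The original one rests on
Srinivasan's derandomized extension of the Lov\'asz Local Lemma~\cite{Srinivasan}. Chen,
Harris and Srinivasan~\cite{CHS} use partial resampling, and they were the first to obtain
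the dependence $1/\eps$. The simplest proof we know of is that of Chekuri and
Quanrud~\cite{CQ}; see also~\cite{GN}. They round independently, estimate the failure
probability of each row with a Chernoff bound, repair the failed rows with a rounding
algorithm for minimum knapsack, and derandomize by conditional expectations. We replace
these four steps by one reduction to set cover, whose correctness is the comparison of two
sums (Lemma~\ref{lem:reduce}). The constants in~\cite{CHS,CQ} are better than ours.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{source} & \textbf{method} & \textbf{cost ratio} & \textbf{multiplicities}\\
\hline\hline
\cite{KY} & local lemma, derandomized & $O(1+\ln(1+\alpha)/(W\eps^2))$ & $x\le\lceil(1+\eps)d\rceil$\\
 & & $O(\ln(1+\alpha))$ & $x\le d$\\
\hline
\cite{CHS} & partial resampling & $O(1+\ln(1+\alpha)/(W\eps))$ & $x\le\lceil(1+\eps)d\rceil$\\
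 & & $\ln\alpha+O(\ln\ln\alpha)$ & $x\le d$\\
\hline
\cite{CQ} & random rounding and repair & $\ln\alpha+\ln\ln\alpha+O(1)$ & $x\le d$\\
\hline\hline
Theorem~\ref{thm:first} & reduction to set cover & $O(1+\ln(1+\alpha)/(W\eps))$ & $x\le\lceil(1+\eps)d\rceil$\\
Theorem~\ref{thm:second} & reduction to set cover & $O(\ln(1+\alpha))$ & $x\le d$\\
\hline
Theorem~\ref{thm:greedy} & greedy, no LP & $2+2\ln(2\alpha)$ & $x\le d$\\
\hline
\end{tabular}
\caption{Guarantees for CIP. The results of~\cite{KY} and Theorems~\ref{thm:first}
and~\ref{thm:second} also allow packing constraints.}
\label{fig:results}
\end{figure}

Several ingredients are borrowed. Sorting by size, cutting into groups of unit fractional
weight and comparing each group with the next is the device of Shmoys and Tardos~\cite{ST}
for generalized assignment. Carr et al.~\cite{CFLP} also round a knapsack constraint in
sorted order. Reductions to 0/1 covering were known when all non-zero entries of a column
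are equal~\cite{Kolliopoulos,CGK}; they group columns by powers of two. The step from the
first theorem to the second, through knapsack cover inequalities, is that
of~\cite{CFLP,KY}, and we reprove it in full. What we have not found in the literature is
the reduction of an arbitrary covering matrix to a single set cover instance.

\medskip

Section~\ref{sec:round} gives the reduction and the first main result, and
Section~\ref{sec:meet} gives the second. This completes the proof. Section~\ref{sec:greedy}
is independent of it and shows that, for CIP, linear programming can be avoided
altogether. Section~\ref{sec:open} lists open questions.

\section{Rounding a fractional solution}\label{sec:round}

Let $N=\{1,\dots,n\}$. For a vector $y$ and a set $T\subseteq N$, call
$y(T)=\sum_{j\in T}y_j$ the \emph{weight} of $T$. Floors and ceilings of vectors are taken
coordinatewise. We use the greedy bound for set cover in its hitting set form.

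\begin{lemma}[Chv\'atal~\cite{Chvatal}]\label{lem:chvatal}
Suppose we are given a list of subsets of $N$, called \emph{targets}, with each $j$ in at
most $\Delta\ge1$ of them. Let $y\in\R_+^n$ give every target weight at least $1$. Then the
greedy algorithm finds, in polynomial time, a subset $S$ of the union of the targets that
meets every target and has $c(S)\le(1+\ln\Delta)\,c^Ty$.
\end{lemma}

\subsection{From covering constraints to targets}

Take a row of $A$ and a vector $y\in[0,1]^n$. Sort the variables by decreasing coefficient,
and cut the list into cells of weight between 1 and 2. Any one variable from a cell covers
at least half as much of the row as $y$ covers with the whole of the \emph{next} cell. So a
set that meets every cell recovers half of the fractional coverage, apart from that of the
first cell. And meeting every cell of every row is a set cover problem.

This is the case $k=1$ of the next lemma, and it is all that Theorem~\ref{thm:second}
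needs. Larger $k$ serves only to gain the factor $W$ in Theorem~\ref{thm:first}.

\begin{lemma}\label{lem:reduce}
Let $y\in[0,1]^n$, let $k\ge1$ be an integer, and let $M_i=\max_jA_{ij}$. In time polynomial
in $4^k$ and the input size, one can find a 0/1 vector $z\le\lceil y\rceil$ such that
\[
c^Tz\le\Bigl(2+\frac{\ln\alpha}{k}\Bigr)c^Ty
\qquad\text{and}\qquad
(Az)_i\ge\tfrac14(Ay)_i-kM_i\quad\text{for all } i.
\]
\end{lemma}

\begin{proof}
The algorithm is as follows.
\algo{
1. For each row $i$, list the $j$ with $A_{ij}y_j>0$ in non-increasing order of $A_{ij}$.
Scan the list, and cut off a \emph{cell} whenever the weight since the last cut is at
least $1$.

\smallskip
2. Join consecutive cells into \emph{blocks} of $2k-1$ cells each, for as long as possible.
What remains of the list is the \emph{tail}.

\smallskip
3. Make each union of $k$ cells from one block a target. Return the indicator vector $z$ of
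the set $S$ found by the greedy algorithm.
}
Targets contain only indices with $y_j>0$, so $z\le\lceil y\rceil$. Every target has weight
at least $k$. An index $j$ is listed in at most $\alpha$ rows, so it lies in at most
$\alpha\binom{2k-2}{k-1}\le\alpha4^{k-1}$ targets. Lemma~\ref{lem:chvatal}, applied to
$y/k$, gives the cost bound, since $1+(k-1)\ln4\le2k$.

Now fix a row $i$, with blocks $G_1,\dots,G_p$ and tail $G_{p+1}$. Since $y\le1$, each cell
has weight less than $2$, so each block, and the tail, has weight less than $4k$. The set
$S$ cannot miss $k$ cells of a block, so it contains at least $k$ elements of every block.
Let $\mu_g$ be the smallest coefficient in $G_g$ for $1\le g\le p$, and let $\mu_0=M_i$. No
coefficient in $G_{g+1}$ exceeds $\mu_g$. Therefore
\[
(Az)_i\ge k\,(\mu_1+\dots+\mu_p)
\qquad\text{and}\qquad
(Ay)_i\le4k\,(\mu_0+\mu_1+\dots+\mu_p),
\]
which gives $(Az)_i\ge\frac14(Ay)_i-k\mu_0$.
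\end{proof}

\subsection{Rounding with a small increase in multiplicities}

Large coordinates of a fractional solution can be rounded up cheaply. The small ones are
scaled up and handed to Lemma~\ref{lem:reduce}. The factor $1+\eps$ pays for the additive
loss in that lemma.

\begin{theorem}[first main result]\label{thm:first}
Let $\eps\in(0,1]$, and let $\x\in\R_+^n$ satisfy $A\x\ge a$. There is a deterministic
polynomial-time algorithm that finds $\hx\in\Z_+^n$ with
\begin{enumerate}
\item $c^T\hx\le O(1+\ln(1+\alpha)/(W\eps))\,c^T\x$,
\item $A\hx\ge A\x\ge a$,
\item $\hx\le\lceil(1+\eps)\x\rceil$, and
\item $B\hx\le(1+\eps)B\x+\beta$.
\end{enumerate}
In particular, if $\x\le d$ and $B\x\le b$, then $\hx\le\lceil(1+\eps)d\rceil$ and
$B\hx\le(1+\eps)b+\beta$.
\end{theorem}

\begin{proof}
The algorithm is as follows.
\algo{
1. Set $w=\min\{\eps W,\lceil\log_2(1+\alpha)\rceil\}$, \ $k=\lceil w\rceil$, \ and $K=8k/w$.

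\smallskip
2. Write $\x=u+v$, where $u$ keeps the coordinates greater than $1/K$ and $v$ keeps the rest.

\smallskip
3. Obtain $z$ from Lemma~\ref{lem:reduce} with $y=Kv$. Return $\hx=\lceil(1+\eps)u\rceil+z$.
}
The running time is polynomial because $4^k\le4(1+\alpha)^2$. The 0/1 vector $z$ vanishes
wherever $v$ does, which gives property~3. Property~4 follows, since
$\hx_j\le(1+\eps)\x_j+1$.

For property~2, use $w\le k$, Lemma~\ref{lem:reduce}, and $wM_i\le\eps WM_i\le\eps a_i$, in
this order:
\[
(Az)_i\ \ge\ \frac wk(Az)_i\ \ge\ 2(Av)_i-wM_i\ \ge\ (1+\eps)(Av)_i-\eps a_i .
\]
Adding the contribution of $u$ gives $A\hx\ge(1+\eps)A\x-\eps a\ge A\x$.

For property~1, each non-zero $u_j$ exceeds $1/K$, so
$\lceil(1+\eps)u\rceil\le(2+K)u\le2Ku$. Lemma~\ref{lem:reduce} gives
$c^Tz\le(2K+8\ln(\alpha)/w)\,c^Tv$. As $K\le8+8/w$, we obtain
\[
c^T\hx\le\Bigl(16+\frac{16+8\ln\alpha}{w}\Bigr)c^T\x .
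\]
For either value of $w$, the factor is $O(1+\ln(1+\alpha)/(W\eps))$.
\end{proof}

\section{Respecting the multiplicity constraints}\label{sec:meet}

From now on we take $c$ and $d$ to be integral, by scaling $c$ and replacing $d$ with
$\lfloor d\rfloor$. To obtain $\hx\le d$, we pin each variable that is close to its upper
bound and apply Theorem~\ref{thm:first} to the others. The remaining constraints may have
tiny width, however. For example, pinning $x_1=1$ in $(1-\delta)x_1+x_2\ge1$ leaves
$x_2\ge\delta$. The remedy of~\cite{CFLP,KY} is to truncate the remaining coefficients and
to impose the truncated constraints on the fractional solution.

\subsection{Knapsack cover inequalities}

For $F\subseteq N$, define
\[
a^F_i=\max\Bigl\{0,\ a_i-\sum_{j\in F}A_{ij}d_j\Bigr\},
\qquad
A^F_{ij}=\begin{cases}0&\text{if } j\in F,\\ \min\{A_{ij},a^F_i\}&\text{if } j\notin F.\end{cases}
\]
Every feasible integer vector $x$ satisfies the \emph{knapsack cover inequalities}
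$A^Fx\ge a^F$. Indeed, $x\le d$ gives $\sum_{j\notin F}A_{ij}x_j\ge a^F_i$. Truncation
either changes no term of this sum, or changes a term with $x_j\ge1$, and that term alone
is then still at least $a^F_i$.

We need these inequalities for just one set, namely
\[
F(x)=\{j:(1+\eps)x_j\ge d_j\}.
\]
To enforce them we use the ellipsoid method in the following form
\cite[Theorem~6.4.1]{GLS}. Let $Q\subseteq\R^n$ be a polyhedron defined by rational
inequalities of encoding length at most $\varphi$. Suppose an oracle, given a point, either
confirms that it is in $Q$ or returns a defining inequality that it violates. Then, in time
polynomial in $n$ and $\varphi$, one can find a point of $Q$ or conclude that $Q$ is empty.

\begin{lemma}[after~\cite{CFLP}]\label{lem:lp}
In polynomial time one can find $\x$ such that $0\le\x\le d$, \ $B\x\le b$, \
$c^T\x\le\opt$, and $A^F\x\ge a^F$ for $F=F(\x)$.
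\end{lemma}

\begin{proof}
For an integer $\Gamma\ge0$, let $Q_\Gamma$ be defined by $0\le x\le d$, $Bx\le b$,
$c^Tx\le\Gamma$, and the knapsack cover inequalities for all $F$. Say that $x$
\emph{passes} if it satisfies the first three conditions and the inequalities for the
single set $F(x)$. This test takes polynomial time. Every point of $Q_\Gamma$ passes, and a
point that fails yields a violated inequality of $Q_\Gamma$.

Run the ellipsoid method on $Q_\Gamma$ with this test as the oracle, and stop as soon as a
point passes. Every answer given before then is correct. So in polynomial time we either
find a passing point or learn that $Q_\Gamma$ is empty, in which case $\Gamma<\opt$. Binary
search over $0\le\Gamma\le c^Td$ ends with a passing point for some $\Gamma$ with
$\Gamma-1<\opt$. Since $\opt$ is an integer, $\Gamma\le\opt$.
\end{proof}

\begin{theorem}[second main result]\label{thm:second}
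Let $\eps\in(0,1]$. There is a deterministic polynomial-time algorithm that finds
$\hx\in\Z_+^n$ with
\begin{enumerate}
\item $c^T\hx\le O(\ln(1+\alpha)/\eps)\,\opt$,
\item $A\hx\ge a$,
\item $\hx\le d$, and
\item $B\hx\le(1+\eps)b+\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm is as follows.
\algo{
1. Obtain $\x$ from Lemma~\ref{lem:lp}, and let $F=F(\x)$.

\smallskip
2. Round $\x$ to $x'$ by Theorem~\ref{thm:first}, for the system $A^Fx\ge a^F$ with $W=1$.

\smallskip
3. Return $\hx$, where $\hx_j=d_j$ for $j\in F$ and $\hx_j=x'_j$ for $j\notin F$.
}
Step~2 is legitimate because $A^F\x\ge a^F$, \ $A^F_{ij}\le a^F_i$, and $A^F$ has dilation
at most $\alpha$.

For $j\in F$ we have $\hx_j=d_j\le(1+\eps)\x_j$. For $j\notin F$ we have
$\hx_j\le\lceil(1+\eps)\x_j\rceil\le d_j$, because $d_j$ is an integer greater than
$(1+\eps)\x_j$. This proves property~3. In both cases $\hx_j\le(1+\eps)\x_j+1$, which
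proves property~4. Property~2 holds because
\[
(A\hx)_i\ \ge\ \sum_{j\in F}A_{ij}d_j+(A^Fx')_i\ \ge\ \sum_{j\in F}A_{ij}d_j+a^F_i\ \ge\ a_i .
\]
Finally, $c^T\hx\le2c^T\x+c^Tx'=O(\ln(1+\alpha)/\eps)\,c^T\x$, and $c^T\x\le\opt$.
\end{proof}

For a CIP, take $\eps=1$ to get an $O(\ln(1+\alpha))$-approximation algorithm. Since the
cost was bounded against $c^T\x$, the relaxation with all knapsack cover inequalities has
integrality gap $O(\ln(1+\alpha))$ for CIP.

\begin{remark}
In Step~2 we have $w=\eps$ and $k=1$, so cells, blocks and targets coincide. The whole
rounding is then this: pin $F$, scale and round up the other coordinates above $\eps/8$,
cut the rest of each sorted row into cells, and call the greedy algorithm once.
\end{remark}

\subsection{Why the width cannot appear in Theorem~\ref{thm:second}}\label{sec:width}

The displayed statement of the second main result in~\cite{KY} has the cost factor
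$O(1+\ln(1+\alpha)/(W\eps^2))$. The abstract, introduction, table and proof in that paper
all give a bound without $W$, and Theorem~\ref{thm:second} implies that bound. The version
with $W$ is false unless P${}={}$NP.

To see this, take a set cover instance with $m$ elements. Add a variable of cost $0$ and
upper bound $m-1$ that has coefficient $1$ in every row, and raise every $a_i$ to $m$. A
feasible solution must still contain a set cover, and every set cover extends to a feasible
solution of the same cost. But now $W=\alpha=m$, so the displayed bound with $\eps=1$ would
approximate set cover within a constant, which is NP-hard~\cite{RS}.

\section{A greedy algorithm for CIP}\label{sec:greedy}

Kolliopoulos and Young asked whether CIP has a faster, perhaps greedy,
$O(\ln m)$-approximation algorithm. Chekuri and Quanrud~\cite{CQ} obtained a fast algorithm
by solving the knapsack cover relaxation approximately. Here we give a greedy one. Each row
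runs the primal-dual minimum knapsack algorithm of Carnes and Shmoys~\cite{CS}, and a row
withdraws its offers once it is covered, as clients do in the facility location algorithm
of Jain et al.~\cite{JMMSV}. We have not seen this combination analyzed before.

Regard variable $j$ as $d_j$ identical \emph{items}. Buy all items of cost zero in advance
and delete the covered rows, so that all costs and all $a_i$ are positive. Let $r_i$ be
$a_i$ minus the coverage of row $i$ by the items bought so far, and call row $i$
\emph{open} while $r_i>0$. Each row has a \emph{speed} $s_i>0$, to be chosen later. Time
runs continuously from $0$ until no row is open.
\algo{
1. Each open row $i$ raises its \emph{offer} to each unbought item $e$, initially $0$, at
rate $s_i\min\{1,A_{ie}/r_i\}$.

\smallskip
2. When the offers of the \emph{open} rows to an unbought item add up to its cost, buy it,
and let these rows pay their offers. Items are bought one at a time.
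}
Let $\opt(U)$ be the least cost of covering just the rows in $U$.

\begin{lemma}\label{lem:offers}
{\rm(a)} If all rows of $U$ are open at time $t$, then $t\sum_{i\in U}s_i\le\opt(U)$.

{\rm(b)} If row $i$ closes at time $t_i$, then it pays at most $2s_it_i$ in total.
\end{lemma}

\begin{proof}
(a) Let $O$ be a cheapest set of items covering $U$, and let $i\in U$. At each moment up to
time $t$, the unbought items of $O$ have total coefficient at least $r_i$ in row $i$. So the
offers of row $i$ to $O$ grow at total rate at least $s_i$, and they reach $s_it$. (An
offer to a bought item keeps its last value.) The rows of $U$ have been open all along, so
by Step~2 their offers to any one item sum to at most its cost. Now sum over $O$.

(b) Consider the items bought while row $i$ is open, and set aside the last one. At any
time before $t_i$, those of the others that are still unbought have total coefficient less
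than $r_i$, since buying them all leaves the row open. So the offers of row $i$ to them
grow at total rate at most $s_i$. Its offer to the last item also grows at rate at most
$s_i$.
\end{proof}

\begin{theorem}\label{thm:greedy}
With suitable speeds, the algorithm runs in polynomial time and returns a feasible solution
of the CIP of cost at most $(2+2\ln(2\alpha))\,\opt$.
\end{theorem}

\begin{proof}
Part (a) of the lemma shows that every row closes. For a single row, the two parts together
show that the algorithm is a 2-approximation. Let $s_i$ be the cost of the solution that it
finds for row $i$ alone, so that $\opt(\{i\})\le s_i\le2\,\opt(\{i\})$.

With these speeds, part (a) for $U=\{i\}$ gives $t_i\le1$. Each item of an optimal solution
contributes to at most $\alpha$ rows, so $\sum_is_i\le2\alpha\,\opt$. By part (a) again,
the rows open at time $t$ have total speed at most $\opt/t$. By part (b), the cost is at
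most
\[
2\sum_is_it_i
=2\int_0^1\sum_{i:\,t_i>t}s_i\;dt
\le2\,\opt\int_0^1\min\{2\alpha,1/t\}\,dt
=(2+2\ln(2\alpha))\,\opt .
\]

The unbought copies of a variable always hold equal offers. They can therefore be bought in
batches, each of which ends when the variable is exhausted or a row closes. There are at
most $m+n$ batches, and the rates are constant between them. The distinct purchase times
solve a triangular linear system whose coefficients are sums of rates, so they have
polynomial encoding length.
\end{proof}

\section{Open questions}\label{sec:open}

Can Theorem~\ref{thm:second} be proved, packing constraints included, by solving only one
linear program of polynomial size? Can either of our methods be sharpened to the ratio
$(1+o(1))\ln\alpha$ that randomized rounding achieves for CIP~\cite{CHS,CQ}?

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:chvatal}]
This is Chv\'atal's argument. Let $n_j$ be the number of targets that contain $j$ and are
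not yet met. While some target is unmet, add to $S$ an index $j$ with $n_j>0$ that
minimizes $c_j/n_j$, and give each newly met target $T$ the price $p_T=c_j/n_j$. Then
$c(S)=\sum_Tp_T$.

Fix any $j$, and number the targets containing it from the last met to the first. Just
before the $\ell$th is met we have $n_j\ge\ell$, so its price is at most $c_j/\ell$. Hence
$\sum_{T\ni j}p_T\le(1+\ln\Delta)c_j$, and
\[
c(S)\le\sum_Tp_T\,y(T)=\sum_jy_j\sum_{T\ni j}p_T\le(1+\ln\Delta)\,c^Ty.\qedhere
\]
\end{proof}

\end{document}
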